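\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
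\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\Delta(\la)$ be the Weyl module of highest weight $\la$ for $G=GL_n(K)$, where $K$ is an infinite field of characteristic $p>0$. Our first main result gives explicit conditions on partitions $\la,\mu,\gamma$ under which $\Ext^j_G(\Delta(\la),\Delta(\mu))\simeq\Ext^j_G(\Delta(\la+\gamma),\Delta(\mu+\gamma))$. It strengthens and corrects a theorem of Evangelou, Maliakas and Stergiopoulou for $j=0$. Our second main result has no hypotheses and allows two different partitions to be added: for all $\la,\mu,\gamma,\delta$ and $j$, the dimension of $\Ext^j_G(\Delta(\la+p^a\gamma),\Delta(\mu+p^a\delta))$ is constant for large $a$, from a point that does not depend on $\gamma$ or $\delta$. In an explicit range we identify the stable value. In particular, $\Hom_G(\Delta(p^a\gamma),\Delta(p^a\delta))=0$ for all $\gamma\ne\delta$ once $a$ is large in terms of $n$ and $p$.
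\end{abstract}

\title[Periodicity and stability of extension groups]{On periodicity and stability of extension groups between Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $G=GL_n(K)$, where $K$ is an infinite field of characteristic $p>0$, and let $\Delta(\la)$ be the Weyl module attached to a partition $\la$. The spaces $\Hom_G(\Delta(\la),\Delta(\mu))$ have been studied since the work of Carter and Lusztig \cite{CL} and of Carter and Payne \cite{CP}, but their dimensions are known in few cases. Hemmer \cite[Section 5.1]{He} drew attention, in the language of Specht modules, to their behavior under the operations $\la\mapsto\la+p^a\gamma$ and $\la\mapsto p^a\la$. For the first he asked for general theorems \cite[Problem 5.4]{He}. For the second he gave an example in which the first three dimensions are $0,1,0$ \cite[Example 5.5]{He}.

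Maliakas and Stergiopoulou treated the addition of a power of $p$ to the first parts of $\la$ and $\mu$, for homomorphisms in \cite{MS1} and for all extension groups in \cite{MS2}. Evangelou, Maliakas and Stergiopoulou \cite[Theorem 4.4]{EMS} considered the addition of a partition $\gamma$ with several parts. Their theorem concerns homomorphisms. It requires a system of inequalities on the pair $\la,\mu$, a second system on $\mu$ alone, that $\gamma$ be shorter than $\mu$, and that the parts of $\gamma$ be divisible by certain powers of $p$. In a related direction, Fiebig \cite{Fi} proved that subquotients of the modular category $\cO$ are unchanged by a translation by $p^a\gamma$, for $a$ large.

Our first main result (Theorem \ref{main1}) removes the second system of inequalities and the restriction on the length of $\gamma$. It needs the inequalities of the first system only in the rows $s$ where $\gamma_s>\gamma_{s+1}$, and it imposes divisibility only on the differences $\gamma_s-\gamma_{s+1}$. It also has a version for all extension groups. Examples show that neither the inequalities nor the moduli can be improved in general, and that one exponent in the statement of \cite[Theorem 4.4]{EMS} has to be increased. The proof is short and is close in spirit to \cite{Fi}, with a separate modulus for each simple root.

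In all of these results the same partition is added to $\la$ and $\mu$. The difference $\mu-\la$ therefore stays fixed, and one compares weight spaces of bounded dimension. Our second main result (Theorem \ref{main2}) goes beyond this setting. It states that for \emph{arbitrary} partitions $\la,\mu,\gamma,\delta$ and every $j$, the sequence
\[\dim\Ext^j_G(\Delta(\la+p^a\gamma),\Delta(\mu+p^a\delta)),\qquad a=0,1,2,\dots\]
is eventually constant, uniformly in $\gamma$ and $\delta$. The stability result \cite[Corollary 4.5]{EMS} is the case $j=0$, $\gamma=\delta$, under the hypotheses described above. For $\gamma\neq\delta$ the relevant weight spaces have unbounded dimension in general, and we know of no earlier result that gives even the boundedness of this sequence for all $n$. We also compute the stable value in an explicit range. It follows that Hemmer's sequence $\dim\Hom_G(\Delta(p^a\gamma),\Delta(p^a\delta))$ is eventually zero whenever $\gamma\ne\delta$. The proof does not provide an explicit point of stabilization.

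The second result is an analogue for Weyl modules of the existence of generic cohomology, due to Cline, Parshall, Scott and van der Kallen \cite{CPSK}. Since $\Delta(p\la)$ is not the Frobenius twist of $\Delta(\la)$, we argue on the flag variety, and show that the derived Frobenius direct images of an equivariant coherent sheaf stabilize in each degree. We use local cohomology along Bruhat cells, as in Kempf \cite{Ke}, and the $F$-regularity of Schubert varieties, proved by Lauritzen, Raben-Pedersen and Thomsen \cite{LRT}. The idea of passing between constructible sheaves and coherent sheaves by means of Frobenius comes from the Riemann--Hilbert correspondences of \cite{EK} and \cite{BL}, although we use no result of those papers.

Section 2 contains notation and known facts, and Section 3 compares weight subspaces of two Weyl modules. The two main results are stated and proved in Sections 4 and 5.

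\section{Recollections}
Our general reference is \cite{Jan}.

\subsection{Notation}
Extension groups are taken in the category of rational modules. The modules we consider are defined over $k=\mathbb F_p$, and $\Ext$ commutes with extension of the field \cite[I.4.13]{Jan}. So from now on we work with group schemes over $k$.

Let $T$ be the diagonal torus of $G$, and let $B=TU$ and $B^+=TU^+$ be the lower and upper triangular subgroups. Weights are elements of $\mathbb Z^n$, and a weight also denotes the corresponding one dimensional module for $B$ or $B^+$. The positive roots are those of $U^+$. We write $\al_1,\dots,\al_{n-1}$ for the simple roots, $\sigma_s$ for the reflection in $\al_s$, and $\rho$ for the half sum of the positive roots. The Weyl group $W$ carries the Bruhat order and has longest element $w_0$. For weights, $\nu\le\nu'$ means that $\nu'-\nu$ is a sum of positive roots. We put $\deg\nu=\langle\nu,2\rho^\vee\rangle$, so that positive roots have positive degree.

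Let $\La^+(n)$ be the set of partitions with at most $n$ parts and $\La^+(n,r)$ the subset of partitions of $r$. On $\La^+(n,r)$ the order $\le$ is the dominance order. For $t\geq0$, let $l_p(t)$ be the least $l\ge0$ with $p^l>t$. The $a$th Frobenius twist of a module $M$ is denoted by $M^{[a]}$, and the $a$th Frobenius kernel of a group $H$ by $H_a$.

\subsection{Weyl modules}
For a dominant weight $\mu$ we have the Weyl module $\Delta(\mu)$, the induced module $\nabla(\mu)=\ind_B^G\mu$ and the simple module $L(\mu)$. Let $E_s^{(t)}$ and $F_s^{(t)}$ be the divided powers of the Chevalley generators. They generate $\Dist(U^+)$ and $\Dist(U)$ respectively, and $\Delta(\mu)=\Dist(U)v_\mu$ for a highest weight vector $v_\mu$. If $v$ has weight $\nu$ and is killed by all $E_s^{(u)}$, $u\ge1$, then
\begin{equation}\label{sl2}
E_s^{(t)}F_s^{(c)}v=\tbinom{\nu_s-\nu_{s+1}-c+t}{t}F_s^{(c-t)}v,\qquad 0\le t\le c.
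\end{equation}
Put $d=\dim G/B$. Kempf's vanishing theorem and Serre duality \cite[II.4.2, II.4.5]{Jan} give
\begin{equation}\label{kempf}
R\ind_B^G\mu\simeq\nabla(\mu),\qquad R\ind_B^G(w_0\mu-2\rho)\simeq\Delta(\mu)[-d].
\end{equation}
We have $\Delta(\mu)^*\simeq\nabla(-w_0\mu)$ and $L(\mu)^*\simeq L(-w_0\mu)$. For every $G$-module $M$,
\begin{equation}\label{recip}
\Ext^j_G(\Delta(\la),M)\simeq H^j(B^+,(-\la)\otimes M).
\end{equation}
In particular, $\Hom_G(\Delta(\la),M)$ is the space of vectors in the weight space $M_\la$ that are killed by all $E_s^{(t)}$, $t\ge1$.

\subsection{Solvable subgroups}\label{s2.3}
For $w\in W$ let $B_w=B\cap wBw^{-1}=T\ltimes U_w$. This group is smooth and connected. Hence, for a finite dimensional $B_w$-module $V$, we have $V^{(B_w)_a}=V^{B_w}$ when $a$ is large \cite[I.9.8]{Jan}.

The cohomology $H^*(B_w,V)$ is computed by the normalized Hochschild complex $(V\otimes I^{\otimes\bullet})^T$, where $I$ is the augmentation ideal of $k[U_w]$. The weights of $I$ are $>0$. So for a weight $\chi$, the space $H^*(B_w,\chi)$ has finite total dimension, it is zero unless $\chi\le0$, and it is $k$ in degree $0$ when $\chi=0$. The analogous complex for $B^+$ involves an ideal with weights $<0$.

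\subsection{Schubert varieties}\label{s2.4}
Let $Y=G/B$. Its $B$-orbits are the cells $C_w=BwB/B\simeq B/B_w$, and the closure of $C_w$ is the Schubert variety $X_w=\bigcup_{y\le w}C_y$. Put
\[\Omega_w=(U^+\cap wU^+w^{-1})wB/B,\qquad U'_w=U\cap wU^+w^{-1}.\]
Then $\Omega_w$ is an affine space with origin $wB$. The torus acts on it linearly, with weights the roots in $R_w=\{\al>0:w^{-1}\al>0\}$. The action map
\begin{equation}\label{slice}
U'_w\times\Omega_w\longrightarrow wU^+B/B
\end{equation}
is a $T$-equivariant isomorphism onto an open subset of $Y$, and it takes $U'_w\times\{wB\}$ onto $C_w$.

Schubert varieties over $\bar k$ are globally $F$-regular \cite{LRT}. We need only the following consequence.
\begin{theorem}[\cite{LRT}]\label{freg}
Let $A$ be the coordinate ring of an affine open subset of a Schubert variety over $\bar k$, and let $0\ne f\in A$. Then for some $e\ge1$ the $A$-linear map $A\to\Fr^e_*A$, $1\mapsto f$, splits.
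\end{theorem}

\section{The set $S(\la,\mu)$ and weight subspaces}
\begin{definition}\label{defS}
Let $\la,\mu\in\La^+(n,r)$ and $\gamma\in\La^+(n)$. For $1\le s<n$ put $c_s=\sum_{i\le s}(\mu_i-\la_i)$, so that $\mu-\la=\sum_sc_s\al_s$. Define
\[S(\la,\mu)=\{s:c_s\le\mu_s-\mu_{s+1}\},\qquad \Des(\gamma)=\{s:\gamma_s>\gamma_{s+1}\},\]
as subsets of $\{1,\dots,n-1\}$. If $\la\le\mu$, let $t_s$ be the largest $t\ge0$ such that $\la+t\al_s$ is a weight of $\Delta(\mu)$.
\end{definition}
We have $t_s\le\min\{c_s,\la_{s+1}\}$ and $S(\la,\mu)\subseteq S(\la+\gamma,\mu+\gamma)$. The condition $\la\in P(\mu)$ of \cite[Definition 3.1]{EMS} says exactly that $S(\la,\mu)$ contains every $s$ smaller than the length of $\mu$.

\begin{lemma}\label{weyl}
If $s\in S(\la,\mu)$ and $w\ge\sigma_s$, then $w(\mu+\rho)\not\ge\la+\rho$.
\end{lemma}
\begin{proof}
Since $\mu+\rho$ is dominant, $w(\mu+\rho)\le\sigma_s(\mu+\rho)=\mu+\rho-(\mu_s-\mu_{s+1}+1)\al_s$. So the coefficient of $\al_s$ in $w(\mu+\rho)-(\la+\rho)$ is at most $c_s-(\mu_s-\mu_{s+1}+1)<0$.
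\end{proof}

There is a $G$-map $\kappa:\Delta(\mu+\gamma)\to\Delta(\mu)\otimes\Delta(\gamma)$ with $\kappa(v_{\mu+\gamma})=v_\mu\otimes v_\gamma$. Let $\epsilon:\Delta(\gamma)\to k$ send $v_\gamma$ to $1$ and all other weight spaces to $0$, and define
\[\theta=(1\otimes\epsilon)\circ\kappa:\Delta(\mu+\gamma)\to\Delta(\mu).\]

\begin{lemma}\label{theta}
\begin{enumerate}
\item If $\Des(\gamma)\subseteq S(\la,\mu)$, then $\theta$ maps $\Delta(\mu+\gamma)_{\nu+\gamma}$ isomorphically onto $\Delta(\mu)_\nu$ for every weight $\nu\ge\la$.
\item If $p^{l_p(t)}$ divides $\gamma_s-\gamma_{s+1}$, then $\theta E_s^{(t)}=E_s^{(t)}\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $F_s^{(t)}$ acts on a tensor product as $\sum_uF_s^{(t-u)}\otimes F_s^{(u)}$, and $\epsilon F_s^{(u)}=0$ for $u\ge1$. Thus $\theta$ commutes with $\Dist(U)$. It sends $v_{\mu+\gamma}$ to $v_\mu$, so it maps $\Delta(\mu+\gamma)_{\nu+\gamma}$ onto $\Delta(\mu)_\nu$.

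It remains to compare dimensions. With $\mathfrak p$ denoting Kostant's partition function, we have
\begin{equation}\label{kostant}
\dim\Delta(\mu)_\nu=\sum_{w\in W}\sgn(w)\,\mathfrak p\big(w(\mu+\rho)-\nu-\rho\big),
\end{equation}
and likewise for $\mu+\gamma$ and $\nu+\gamma$. If $w\gamma=\gamma$, the terms of the two sums indexed by $w$ are equal. If $w\gamma\ne\gamma$, then $w\ge\sigma_s$ for some $s\in\Des(\gamma)$, and both terms vanish by Lemma \ref{weyl}.

(2) As in (1), it is enough to see that $\epsilon E_s^{(u)}=0$ for $1\le u\le t$. This functional is zero on all weight spaces except possibly $\Delta(\gamma)_{\gamma-u\al_s}$, which is spanned by $F_s^{(u)}v_\gamma$. By \eqref{sl2} its value on this vector is $\binom{\gamma_s-\gamma_{s+1}}{u}$. This is zero in $k$ by Lucas' theorem, since $1\le u<p^{l_p(t)}$.
\end{proof}

\section{Extensions and adding one partition}
\subsection{First main result and a corollary}
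If $\la\not\le\mu$, all groups in the next theorem vanish, by \eqref{recip} and Section \ref{s2.3}. So we assume $\la\le\mu$.

\begin{theorem}\label{main1}
Let $\la,\mu\in\La^+(n,r)$ with $\la\le\mu$, and let $\gamma\in\La^+(n)$ satisfy $\Des(\gamma)\subseteq S(\la,\mu)$.
\begin{enumerate}
\item If $p^{l_p(t_s)}$ divides $\gamma_s-\gamma_{s+1}$ for all $s<n$, then
\[\Hom_G(\Delta(\la),\Delta(\mu))\simeq\Hom_G(\Delta(\la+\gamma),\Delta(\mu+\gamma)).\]
\item If $p^{l_p(c_s)}$ divides $\gamma_s-\gamma_{s+1}$ for all $s<n$, then for all $j$
\[\Ext^j_G(\Delta(\la),\Delta(\mu))\simeq\Ext^j_G(\Delta(\la+\gamma),\Delta(\mu+\gamma)).\]
\end{enumerate}
\end{theorem}

For $\gamma=(p^a)$, part (2) improves the bound $p^a>r-\la_1$ of \cite[Theorem 1.1(1)]{MS2} to $p^a>\mu_1-\la_1$. The relation with \cite{EMS} is explained in Remark \ref{compare}. We obtain the following periodicity statement, valid for every $\nu$.

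\begin{corollary}\label{per}
Let $\la\le\mu$ in $\La^+(n,r)$, let $\nu\in\La^+(n)$ and put $c=\max_sc_s$. For each $j$, the dimension of $\Ext^j_G(\Delta(\la+h\nu),\Delta(\mu+h\nu))$ for $h\ge c$ depends only on $h$ modulo $p^{l_p(c)}$. If $\Des(\nu)\subseteq S(\la,\mu)$, this holds for all $h\ge0$.
\end{corollary}
\begin{proof}
The integers $c_s$ of the pair $\la+h\nu,\mu+h\nu$ do not depend on $h$. In both cases $\Des(\nu)\subseteq S(\la+h\nu,\mu+h\nu)$. Apply Theorem \ref{main1}(2) to this pair with $\gamma=p^{l_p(c)}\nu$.
\end{proof}

\begin{examples}\label{ex}
(1) Let $n=2$ and $\mu-\la=c\al_1$ with $c\ge1$. Then $1\in S(\la,\mu)$ and $t_1=c_1=c$. By \eqref{sl2}, $\Hom_G(\Delta(\la),\Delta(\mu))\ne0$ if and only if $p$ divides $\binom{\mu_1-\mu_2-c+t}{t}$ for $1\le t\le c$. By Lucas' theorem this says that $p^{l_p(c)}$ divides $\mu_1-\mu_2-c+1$. So the moduli in Theorem \ref{main1} cannot be lowered, for any $p$ and $c$.

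(2) Let $p=2$, $n=3$ and $\mu-\la=2\al_1+\al_2$. Put $m_s=\mu_s-\mu_{s+1}$ and $v=v_\mu$, and suppose that $m_1,m_2$ are even and positive. By Lemma \ref{weyl} and \eqref{kostant}, the map $\Dist(U)\to\Delta(\mu)$ is bijective in the weights $\ge\la$. Thus $x=F_1^{(2)}F_2v$ and $y=F_2F_1^{(2)}v$ form a basis of $\Delta(\mu)_\la$. From \eqref{sl2} we get
\[E_1x=0,\qquad E_2x=0,\qquad E_1^{(2)}x=\tbinom{m_1+1}{2}F_2v,\qquad E_1y=F_2F_1v\ne0.\]
So $\Hom_G(\Delta(\la),\Delta(\mu))$ has dimension $1$ if $4$ divides $m_1$, and is zero otherwise.

(3) Let $p=2$, $\la=(2,1,1)$ and $\mu=(4,0,0)$. Now $x=0$ and $E_1y\ne0$, so $\Hom_G(\Delta(\la),\Delta(\mu))=0$. By (2), the space becomes nonzero after adding $\gamma=(2^a,2^a,0)$, for every $a\ge1$. Here $c_2=\mu_2-\mu_3+1$. So the inequality defining $S(\la,\mu)$ cannot be relaxed even by $1$.
\end{examples}

\begin{remark}\label{compare}
Let $g$ be the length of $\gamma$. The hypotheses of \cite[Theorem 4.4]{EMS} are that $\la\in P(\mu)$, that $g$ is smaller than the length of $\mu$, that $\mu_{s-1}\le\mu_s+\mu_{s+1}$ for $2\le s\le g$, and that $p^{l_p(e_s)}$ divides $\gamma_s$ for $s\le g$. Here $e_s=\max\{c_{s-1},c_s\}$ for $s<g$, with $c_0=0$, and $e_g=\min\{\la_{g+1},c_g\}$. They are all satisfied by
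\[p=2,\qquad\la=(8,7,5),\qquad\mu=(10,6,4),\qquad\gamma=(4,2,0).\]
However, by Example \ref{ex}(2), the two homomorphism spaces have dimensions $1$ and $0$. The reason is that Claim 4 in the proof given there also uses that $p^{l_p(c_{g-1})}$ divides $\gamma_g$. The statement becomes correct when $e_g$ is replaced by $\max\{c_{g-1},\min\{\la_{g+1},c_g\}\}$. The corrected statement is a special case of Theorem \ref{main1}(1), because $t_s\le\min\{c_s,\la_{s+1}\}$. The stability and periodicity corollaries of \cite{EMS} are unaffected.
\end{remark}

\subsection{Proof of Theorem \ref{main1}}
Put
\[M=\bigoplus_{\nu\ge\la}\Delta(\mu)_\nu,\qquad M'=\bigoplus_{\nu\ge\la}\Delta(\mu+\gamma)_{\nu+\gamma}.\]
These are $B^+$-submodules of the two Weyl modules. By Lemma \ref{theta}(1), $\theta:M'\to M$ is a bijection that lowers weights by $\gamma$.

(1) Let $x\in M'_{\la+\gamma}$. If $t>t_s$, then $E_s^{(t)}x$ and $E_s^{(t)}\theta(x)$ both lie in zero weight spaces. If $1\le t\le t_s$, then $\theta(E_s^{(t)}x)=E_s^{(t)}\theta(x)$ by Lemma \ref{theta}(2). So $x$ is killed by all $E_s^{(t)}$, $t\geq1$, if and only if $\theta(x)$ is. This proves (1).

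(2) If $t>c_s$, then $E_s^{(t)}$ acts as zero on $M$ and on $M'$. If $t\le c_s$, it commutes with $\theta$. Hence $\theta$ gives an isomorphism of $B^+$-modules $(-\la-\gamma)\otimes M'\simeq(-\la)\otimes M$. The weights of $k[U^+]$ are $\le0$, so the inclusion $M\subseteq\Delta(\mu)$ identifies the Hochschild complexes that compute $H^*(B^+,(-\la)\otimes M)$ and $H^*(B^+,(-\la)\otimes\Delta(\mu))$. The same holds for $M'$. Now (2) follows from \eqref{recip}.\qed

\section{A stability result for two partitions}
\subsection{Second main result}
\begin{theorem}\label{main2}
Let $\la,\mu\in\La^+(n)$ and $i\ge0$. There is an integer $N$, depending only on $n,p,\la,\mu$ and $i$, such that the following hold for all $\gamma,\delta\in\La^+(n)$, all $a\ge N$ and all $j\le i$.
\begin{enumerate}
\item If each of $Z,Z'$ is one of the symbols $\Delta,\nabla,L$, then
\[\Ext^j_G\big(Z(\la+p^a\gamma),Z'(\mu+p^a\delta)\big)\simeq\Ext^j_G\big(Z(\la+p^N\gamma),Z'(\mu+p^N\delta)\big).\]
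\item If $\la,\mu\in\La^+(n,r)$ and $S(\la,\mu)=\{1,\dots,n-1\}$, then
\[\Ext^j_G\big(\Delta(\la+p^a\gamma),\Delta(\mu+p^a\delta)\big)\simeq\bigoplus_{u+v=j}\Ext^u_G(\Delta(\la),\Delta(\mu))\otimes H^v\big(B,p^a(\gamma-\delta)\big).\]
\end{enumerate}
\end{theorem}

For $Z=Z'=L$ and $\la=\mu=0$, part (1) is the stabilization theorem of \cite{CPSK} for the module $L(\gamma)^*\otimes L(\delta)$. The case of interest here is $Z=Z'=\Delta$.

\begin{corollary}\label{twist}
For each $i\ge 0$ there is $N=N(n,p,i)$ such that
\[\Ext^j_G(\Delta(p^a\gamma),\Delta(p^a\delta))\simeq H^j(B,p^a(\gamma-\delta))\]
for all $\gamma,\delta\in\La^+(n)$, $a\ge N$ and $j\le i$. In particular, $\Hom_G(\Delta(p^a\gamma),\Delta(p^a\delta))=0$ if $a\ge N$ and $\gamma\ne\delta$.
\end{corollary}
\begin{proof}
Take $\la=\mu=0$ in Theorem \ref{main2}(2). We have $H^*(G,k)=k$, and $H^0(B,\chi)=0$ for $\chi\ne0$.
\end{proof}

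For $p>2$ and $\la,\mu\in\La^+(n,r)$ we have $\Hom_G(\Delta(\la),\Delta(\mu))\simeq\Hom_{\mathfrak S_r}(S^\mu,S^\la)$ by \cite[Theorem 3.7]{CL}. So in odd characteristic the statements about homomorphisms in Theorems \ref{main1} and \ref{main2} and in Corollary \ref{twist} hold for Specht modules as well.

\begin{example}
The integer $N$ in Corollary \ref{twist} must depend on $n$. Let $n=p^a+1$. Choose $\gamma$ with $\gamma_n\ge1$ and $p\mid\gamma_1-\gamma_n+2$, and put $\delta=\gamma+(1,0,\dots,0,-1)$. Then $p^{a+1}$ divides $p^a(\gamma_1-\gamma_n)+(n-1)+p^a$. This is the condition of the Carter--Payne theorem \cite{CP} for moving $p^a$ boxes from row $n$ to row $1$. Hence $\Hom_G(\Delta(p^a\gamma),\Delta(p^a\delta))\ne0$.
\end{example}

\subsection{Equivariant sheaves}\label{s5.2}
Let $\cC$ be the category of $B$-equivariant quasi-coherent sheaves on $Y$, that is, of quasi-coherent sheaves on the quotient stack $[B\backslash Y]$. Let $D^+$ be its bounded below derived category and $D^+_c$ the subcategory of complexes with coherent cohomology sheaves. We write $D^{>i}$ for the complexes with no cohomology in degrees $\le i$.

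The forgetful functor from $\cC$ to quasi-coherent sheaves on $Y$ is exact and faithful, and it has a right adjoint $q_*$, the direct image along $q:Y\to[B\backslash Y]$. So every injective object of $\cC$ is a summand of some $q_*\cN$, with $\cN$ an injective quasi-coherent sheaf on $Y$. Such an $\cN$ is flasque.

For a $B$-stable open set $O$, let $H^j_B(O,-)$ be the derived functors of $\Gamma(O,-)^B$. If $C_w$ is closed in $O$, let $H^j_w(-)$ be the derived functors of the invariant sections over $O$ with support in $C_w$. They do not depend on $O$, and we have the exact sequence
\begin{equation}\label{les}
\cdots\to H^j_w(\cE)\to H^j_B(O,\cE)\to H^j_B(O\setminus C_w,\cE)\to H^{j+1}_w(\cE)\to\cdots.
\end{equation}

The Frobenius maps of $Y$ and $B$ induce a functor $\Fr^*:\cC\to\cC$, which is exact because $Y$ is smooth. Its right adjoint is
\[\varphi(\cE)=(\Fr_*\cE)^{B_1},\]
where $B/B_1$ is identified with $B$ by Frobenius. Thus $\varphi$ preserves injectives. We put $\Phi=R\varphi$, so that $\Phi^a=R(\varphi^a)$. By flat base change along $q$, the sheaves $R^j\varphi(\cE)$ are the cohomology sheaves of the Hochschild complex $\Fr_*\cE\otimes k[B_1]^{\otimes\bullet}$. Hence $\Phi$ preserves $D^+_c$. Being a right derived functor, it also preserves $D^{>i}$.

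Theorem \ref{main2} will be deduced from the next proposition, which is proved in Section \ref{s5.4}. The Schubert variety $X_1$ is the $B$-fixed point of $Y$.

\begin{proposition}\label{sheaf}
Let $\cE\in\cC$ be coherent and $i\ge0$. There is an integer $N$ such that the following hold for every vector bundle $\cM\in\cC$ and all $j\le i$.
\begin{enumerate}
\item Up to isomorphism, $H^j_B(Y,\cE\otimes(\Fr^a)^*\cM)$ does not depend on $a\ge N$.
\item Suppose $H^*_w(\cE)=0$ for all $w\ne1$, and let the $B$-module $M$ be the fiber of $\cM$ at $X_1$. Then for $a\ge N$,
\[H^j_B(Y,\cE\otimes(\Fr^a)^*\cM)\simeq\bigoplus_{u+v=j}H^u_B(Y,\cE)\otimes H^v(B,M^{[a]}).\]
\end{enumerate}
\end{proposition}

To verify the hypothesis of (2) we use the following estimate. Let $\fm$ be the ideal of the origin in $k[\Omega_w]$. For a coherent $\cE\in\cC$, the local cohomology modules $H^t_\fm(\cE|_{\Omega_w})$ are graded by the weights of $T$.

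\begin{lemma}\label{local}
Let $\cE\in\cC$ be coherent and $w\in W$. The degrees of the weights of $H^*_\fm(\cE|_{\Omega_w})$ are bounded below, and $H^*_w(\cE)$ has finite total dimension. If $H^*_\fm(\cE|_{\Omega_w})$ has no weight $\le0$, then $H^*_w(\cE)=0$.
\end{lemma}
\begin{proof}
The module $H=H^t_\fm(\cE|_{\Omega_w})$ is Artinian, and it is zero for $t>\dim\Omega_w$. The ring $k[\Omega_w]$ is generated in negative degrees, so the part $H_{\le m}$ of degree at most $m$ is a submodule. These submodules have zero intersection, hence $H_{\le m}=0$ for $m\ll0$. Each $H_{\le m}/H_{\le m-1}$ is Artinian and killed by $\fm$. So every $H_{\le m}$ is finite dimensional.

Choose a stable open set $O$ in which $C_w$ is closed. There is a spectral sequence
\[H^s_B(O,\cH^t_{C_w}(\cE))\Rightarrow H^{s+t}_w(\cE),\]
where $\cH^t_{C_w}$ denotes the local cohomology sheaf. Filter $\cH^t_{C_w}(\cE)$ by the annihilators of the powers of the ideal of $C_w$. This filtration is exhaustive. Its quotients are equivariant sheaves on $C_w\simeq B/B_w$, so they correspond to $B_w$-modules $V$, and their cohomology is $H^*(B_w,V)$.

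On the open set \eqref{slice}, the $U'_w$-equivariant sheaf $\cE$ is the pullback of $\cE|_{\Omega_w}$, and local cohomology commutes with this flat pullback. So, as $T$-modules, the modules $V$ are the quotients in the filtration of $H$ by the annihilators of the powers of $\fm$. Each $V$ has a $B_w$-filtration by weights, and cohomology commutes with direct limits. Therefore
\[\dim H^*_w(\cE)\le\sum_\chi\dim H^*_\fm(\cE|_{\Omega_w})_\chi\cdot\dim H^*(B_w,\chi).\]
By Section \ref{s2.3} only the weights $\chi\le0$ contribute. By the first paragraph the sum is finite.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
For finite dimensional $B$-modules $Q$ and $Q'$, let $\cL(Q')$ be the homogeneous bundle on $Y$ with fiber $Q'$ at $X_1$, and let $B$ act diagonally on $Q\otimes\cL(Q')$. Then $\Fr^*(Q\otimes\cL(Q'))\simeq Q^{[1]}\otimes\cL(Q'^{[1]})$. Frobenius reciprocity and the tensor identity \cite[I.4.5, I.4.8]{Jan} give
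\begin{equation}\label{transfer}
H^*_B(Y,Q\otimes\cL(Q'))\simeq H^*(B,Q\otimes R\ind_B^GQ')\simeq H^*(G,R\ind_B^GQ\otimes R\ind_B^GQ').
\end{equation}

(1) For dominant weights $\mu$ and $\delta$, define $B$-modules $Q_0,Q_1$ and an integer $d_Z$ as follows.
\[\begin{array}{c|ccc}
Z&Q_0&Q_1&d_Z\\ \hline
\nabla&\mu&\delta&0\\
\Delta&w_0\mu-2\rho&w_0\delta&d\\
L&L(\mu)&L(\delta)&0
\end{array}\]
By \eqref{kempf} and Steinberg's tensor product theorem, for $p^a>\mu_1-\mu_n$ we have
\[R\ind_B^G(Q_0\otimes Q_1^{[a]})\simeq Z(\mu+p^a\delta)[-d_Z].\]
The dual of $Z(\la+p^a\gamma)$ is again a module of one of the three types, attached to the weights $-w_0\la$ and $-w_0\gamma$. So for $a$ large in terms of $\la$ and $\mu$, \eqref{transfer} yields
\begin{equation}\label{extsheaf}
\Ext^j_G\big(Z(\la+p^a\gamma),Z'(\mu+p^a\delta)\big)\simeq H^{j+d'}_B(Y,\cE\otimes(\Fr^a)^*\cM).
\end{equation}
Here $d'\in\{0,d,2d\}$ depends only on $Z,Z'$, and $\cE,\cM$ are vector bundles that do not depend on $a$. Moreover $\cE$ does not depend on $\gamma$ or $\delta$. Now apply Proposition \ref{sheaf}(1) with $i+2d$ in place of $i$.

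(2) For $Z=Z'=\Delta$ we have $d'=d$ and
\[\cE=(-w_0\la)\otimes\cL(w_0\mu-2\rho),\qquad\cM=(-w_0\gamma)\otimes\cL(w_0\delta).\]
The restriction $\cE|_{\Omega_w}$ is free on one generator of weight $-w_0\la+w(w_0\mu-2\rho)$. The weights of $H^*_\fm(k[\Omega_w])$ are the sums $\sum_{\al\in R_w}m_\al\al$ with all $m_\al\ge1$, and $\sum_{\al\in R_w}\al=\rho+w\rho$. So all weights of $H^*_\fm(\cE|_{\Omega_w})$ are greater than or equal to
\[\chi_w=-w_0\la+w(w_0\mu-2\rho)+\rho+w\rho=ww_0(\mu+\rho)-w_0(\la+\rho).\]
Suppose $H^*_w(\cE)\ne0$. Then $\chi_w\le0$ by Lemma \ref{local}. Applying $w_0$, we get $w_0ww_0(\mu+\rho)\ge\la+\rho$. Since $S(\la,\mu)$ contains every $s$, Lemma \ref{weyl} forces $w=1$.

Thus Proposition \ref{sheaf}(2) applies, with $M=w_0(\delta-\gamma)$. By \eqref{kempf} and \eqref{transfer}, $H^{u+d}_B(Y,\cE)\simeq\Ext^u_G(\Delta(\la),\Delta(\mu))$ for all integers $u$. Finally, inverse transpose followed by conjugation by $w_0$ is an automorphism of $B$ that acts on weights as $-w_0$. Hence $H^v(B,M^{[a]})\simeq H^v(B,p^a(\gamma-\delta))$. Substituting in \eqref{extsheaf} gives (2).\qed

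\subsection{Three lemmas and the proof of Proposition \ref{sheaf}}\label{s5.4}
We regard $W$ as the orbit space of $Y$. Its open sets correspond to the $B$-stable open sets of $Y$, and the closure of $w$ is $\{y:y\le w\}$. For $\cE\in\cC$, define a sheaf of $k$-vector spaces $\pi_*\cE$ on $W$ by
\[(\pi_*\cE)(O)=\Gamma(O,\cE)^B.\]
The stalk of $R^j\pi_*\cE$ at $w$ is $H^j_B(O,\cE)$, where $O$ is the smallest open set containing $w$. Frobenius is the identity on the space $Y$ and on the field $k$. So $\pi_*\varphi=\pi_*$, and since $\varphi$ preserves injectives,
\begin{equation}\label{inv}
R\pi_*\circ\Phi\simeq R\pi_*.
\end{equation}

The first lemma says that $\Phi$ eventually removes whatever $R\pi_*$ does not detect.

\begin{lemma}\label{null}
Let $\cK\in D^+_c$ satisfy $R\pi_*\cK=0$. Then for every $i$ we have $\Phi^a\cK\in D^{>i}$ for all large $a$.
\end{lemma}
\begin{proof}
\textit{Step 1.} We show that if $\cF\in\cC$ is coherent and $\pi_*\cF=0$, then $\varphi^a\cF=0$ for large $a$. We use induction on the number of orbits in the support $\Sigma$ of $\cF$. Note that $\varphi^a\cF$ satisfies the same hypotheses as $\cF$ and is supported in $\Sigma$.

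A power of the radical ideal of $\Sigma$ kills $\cF$, and a function $f$ acts on $\varphi^a\cF$ as $f^{p^a}$ acts on $\cF$. So after replacing $\cF$ by some $\varphi^a\cF$, we may assume that the radical ideal itself kills $\cF$. If $\Sigma\neq\emptyset$, choose an orbit $C_w$ that is open in $\Sigma$ and a stable open set $O$ with $O\cap\Sigma=C_w$. Then $\cF|_O$ is the sheaf on $C_w$ attached to a finite dimensional $B_w$-module $V$, and $V^{B_w}=(\pi_*\cF)(O)=0$.

The closed substack $[B\backslash C_w]$ of $[B\backslash O]$ is the classifying stack of $B_w$, and its inclusion commutes with Frobenius. So $(\varphi^a\cF)|_O$ is attached to the module $V^{(B_w)_a}$ for $B_w/(B_w)_a\simeq B_w$. By Section \ref{s2.3} this module is zero for large $a$. Thus $\varphi^a\cF$ has smaller support, and induction applies.

\textit{Step 2.} Suppose $\cK\in D^{>j-1}$. All our functors are left exact, so
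\[\pi_*\cH^j(\cK)=R^j\pi_*\cK=0,\qquad\cH^j(\Phi^a\cK)=\varphi^a\cH^j(\cK).\]
By Step 1, $\Phi^a\cK\in D^{>j}$ for large $a$. By \eqref{inv}, $\Phi^a\cK$ again satisfies the hypotheses of the lemma. Since $\cK$ is bounded below, finitely many repetitions finish the proof.
\end{proof}

Let $k_w$ be the constant sheaf with stalk $k$ on the closed subset $\{y:y\le w\}$ of $W$. The degree argument in the next proof is standard in the theory of $F$-singularities; compare \cite{FW}.

\begin{lemma}\label{schubert}
We have $\pi_*\cO_{X_w}=k_w$ and $R^j\pi_*\cO_{X_w}=0$ for $j>0$.
\end{lemma}
\begin{proof}
A stable open set that meets $X_w$ contains the dense orbit $C_w$, so the invariant functions on its intersection with $X_w$ are the constants. This gives the first claim. We have $H^*_y(\cO_{X_w})=0$ for $y\not\le w$, and $H^*_w(\cO_{X_w})=H^*(B_w,k)=k$. By \eqref{les}, it remains to prove that $H^*_y(\cO_{X_w})=0$ for $y<w$.

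Let $A$ be the coordinate ring of the scheme $X_w\cap\Omega_y$. By Lemma \ref{local}, it suffices to show that all weights of $H^*_\fm(A)$ have positive degree. For this we may extend scalars to $\bar k$. By \eqref{slice}, $\bar k[U'_y]\otimes A$ is the coordinate ring of an affine open subset of $X_w$. Since $y<w$, the ring $A$ has positive dimension, so it contains a nonzero homogeneous element $f$ with $\deg f<0$.

Apply Theorem \ref{freg} to $\bar k[U'_y]\otimes A$ and $f$. Restrict the splitting to $A$ and evaluate at the identity of $U'_y$. This shows that $A\to\Fr^e_*A$, $1\mapsto f$, splits for some $e\ge1$. Hence the additive map $\eta\mapsto f\cdot\Fr^e(\eta)$ on $H^t_\fm(A)$ is injective. It sends degree $m$ to degree $p^em+\deg f$. Starting from a nonzero class of degree $\le0$, we would obtain nonzero classes of arbitrarily negative degree. This contradicts Lemma \ref{local}.
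\end{proof}

The third lemma compares all high iterates $\Phi^a\cE$ with a single complex.

\begin{lemma}\label{model}
Let $\cE\in\cC$ be coherent. There are a bounded complex $\cP$ of coherent objects of $\cC$ and an integer $a_0$ with the following property. For every $a\ge a_0$ there is a morphism $g_a:\cP\to\Phi^a\cE$ such that $R\pi_*(g_a)$ is an isomorphism. If $H^*_w(\cE)=0$ for all $w\ne1$, we may take
\[\cP=\bigoplus_uH^u_B(Y,\cE)\otimes\cO_{X_1}[-u].\]
\end{lemma}
\begin{proof}
Let $\cE\to\cI^\bullet$ be an injective resolution in $\cC$. We have $(\pi_*q_*\cN)(O)=\cN(O)$, so each $\pi_*\cI^j$ is flasque by Section \ref{s5.2}. A flasque sheaf of vector spaces on $W$ is injective. This follows from Baer's criterion, since the constant sheaves on open sets, extended by zero, generate the category, and their subsheaves have the same form.

By Lemma \ref{local} and \eqref{les}, the complex $\pi_*\cI^\bullet$ has bounded cohomology with finite dimensional stalks. Sheaves on $W$ are modules over the incidence algebra of a finite poset. This algebra has finite global dimension, and its indecomposable injectives are the $k_w$. So there is a bounded complex $J^\bullet$ of finite direct sums of sheaves $k_w$ that is isomorphic to $\pi_*\cI^\bullet$ in the derived category. As the terms of $\pi_*\cI^\bullet$ are injective, the isomorphism is given by a chain map
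\[f:J^\bullet\to\pi_*\cI^\bullet.\]

Both $\Hom(k_w,k_y)$ and $\Hom_\cC(\cO_{X_w},\cO_{X_y})$ are spanned by the restriction map if $y\le w$, and are zero otherwise. So replacing each summand $k_w$ of $J^\bullet$ by $\cO_{X_w}$, and keeping the scalar entries of the differentials, gives a complex $\cP$ with $\pi_*\cP=J^\bullet$. By Lemma \ref{schubert}, $R\pi_*\cP=J^\bullet$ as well.

The restriction of $f$ to a summand $k_w$ of $J^j$ is the same as an invariant global section $x$ of $\cI^j$ with support in $X_w$. This section is killed by a power of the ideal of $X_w$. So for large $a$, it is killed by the ideal itself when regarded as a section of $\varphi^a\cI^j$. It then defines a morphism $\cO_{X_w}\to\varphi^a\cI^j$ in $\cC$ with $1\mapsto x$. There are finitely many summands, so a single bound $a\ge a_0$ works for all of them.

We obtain maps $g_a:\cP^j\to\varphi^a\cI^j$ with $\pi_*g_a=f$. They commute with the differentials, because $f$ does and a morphism out of $\cO_{X_w}$ is determined by the image of $1$. The complex of injectives $\varphi^a\cI^\bullet$ represents $\Phi^a\cE$, and so $R\pi_*(g_a)=f$ is an isomorphism.

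Finally, suppose $H^*_w(\cE)=0$ for all $w\ne1$. By \eqref{les}, $R\pi_*\cE$ is supported at the closed point $1$. The only open neighborhood of this point is $W$, so the stalk there has cohomology $H^*_B(Y,\cE)$. We may therefore take $J^\bullet=\bigoplus_uH^u_B(Y,\cE)\otimes k_1[-u]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sheaf}]
Take $\cP$ and $a_0$ from Lemma \ref{model}, and let $\cK$ and $\cK'$ be the cones of $g_{a_0}$ and $g_{a_0+1}$. They lie in $D^+_c$ and are killed by $R\pi_*$. By Lemma \ref{null} there is $b_0$ such that $\Phi^b\cK$ and $\Phi^b\cK'$ lie in $D^{>i}$ for all $b\ge b_0$. Neither $a_0$ nor $b_0$ depends on $\cM$.

Let $b\ge b_0$ and $j\le i$. There are no nonzero morphisms from the dual bundle $\cM^\vee$ to the shifts of $\Phi^b\cK$ or $\Phi^b\cK'$ by $j-1$ or $j$. Hence $\Phi^bg_{a_0}$ and $\Phi^bg_{a_0+1}$ induce isomorphisms
\begin{equation}\label{zigzag}
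\Hom_{D^+}(\cM^\vee,\Phi^{a_0+b}\cE[j])\simeq\Hom_{D^+}(\cM^\vee,\Phi^b\cP[j])\simeq\Hom_{D^+}(\cM^\vee,\Phi^{a_0+b+1}\cE[j]).
\end{equation}
By adjunction,
\[\Hom_{D^+}(\cM^\vee,\Phi^a\cE[j])\simeq\Hom_{D^+}((\Fr^a)^*\cM^\vee,\cE[j])\simeq H^j_B(Y,\cE\otimes(\Fr^a)^*\cM).\]
This proves (1) with $N=a_0+b_0$.

In the situation of (2), the same adjunction identifies the middle term of \eqref{zigzag} with
\[\bigoplus_{u+v=j}H^u_B(Y,\cE)\otimes H^v(B,M^{[b]}).\]
Part (1) for the sheaf $\cO_{X_1}$ shows that $H^v(B,M^{[b]})\simeq H^v(B,M^{[a_0+b]})$ for $v\le i$, once $b$ exceeds a bound that does not depend on $\cM$. Enlarging $N$ accordingly proves (2).
\end{proof}

This completes the proof of Theorem \ref{main2}.

\end{document}
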